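# Sharp asymptotics for the diameter of random Belyĭ surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Glue $2n$ ideal hyperbolic triangles uniformly at random and compactify the result. Budzinski, Curien and Petri proved that the diameter of this surface is $(2+o(1))\log n$. We show that the diameter minus $2\log n$ converges in distribution, and we identify the limit. When the gluing is conditioned to have one vertex, we show that the diameter is $\log n+\log\log n+\log 4+o(1)$ in probability, which proves a conjecture of the same authors in a sharp form. It follows that the minimal diameter of a closed hyperbolic surface of genus $g$ is at most $\log g+\log\log g+\log 8+o(1)$.

## 1. Introduction

Comparing areas shows that a closed hyperbolic surface of genus $g$ has diameter at least $\log g-O(1)$. Random constructions come close to this bound. Budzinski, Curien and Petri [BCP2] used random gluings of pants to prove that the minimal diameter $D_{\min}(g)$ is asymptotic to $\log g$. Their method was extended by Mathien [Mat], and by Cai and Luo [CL] to covers of a fixed surface. The best upper bound we know of is due to Mathien and Petri [MP]:
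$$D_{\min}(g)\le \log g+25\log\log g+O(1).$$
For random regular graphs, the diameter has been known up to an additive constant since the work of Bollobás and Fernandez de la Vega [BF]. Here we determine the diameter of two random surfaces up to an additive $o(1)$.

**The Brooks–Makover model.** Pair the sides of $2n$ oriented ideal triangles uniformly at random and glue them with shear $0$. This produces a cusped surface $S_n^O$, whose conformal compactification $S_n^C$ we equip with its own hyperbolic metric [BM]. The vertex degrees have Poisson–Dirichlet statistics [Gam, CP], and the spectral gap is nearly optimal [SW]. The main theorem of [BCP3] is that $\operatorname{diam}(S_n^C)/\log n\to2$ in probability.

Our limit law is built as follows. Let $(P_1>P_2>\cdots)$ have the Poisson–Dirichlet law with parameter $1$. Independently, for every $d\ge1$, take a Poisson$(1/d)$ number of copies of $\mathbb Q/d\mathbb Z$. Give the elements of these copies conditionally independent labels $(i,\theta)$, where $i$ is chosen with probability $P_i$ and $\theta$ is a uniform angle.

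A *shortcut* in such a copy is a pair $\{p/q,p'/q'\}$ with $|pq'-p'q|=1$, up to translation by $d\mathbb Z$, whose *order* $m=dqq'$ is at least $2$. It *joins* the labels of its two elements, and its *gain* is
$$g_m=2\log\frac{\pi/m}{\sin(\pi/m)}=O(m^{-2}).$$
For $\zeta$ in the unit disk $\mathbb D$, let $\|\zeta\|$ be its hyperbolic distance to $0$, and let $b_\theta(\zeta)=\log\frac{|e^{i\theta}-\zeta|^2}{1-|\zeta|^2}$. For $i\neq j$, set
$$F_{ij}(\zeta,\zeta')=\min\Big\{-\|\zeta\|-\|\zeta'\|,\ \inf\big(b_\theta(\zeta)+b_{\theta'}(\zeta')-g_m\big)\Big\},$$
where the infimum is over all shortcuts joining a label $(i,\theta)$ to a label $(j,\theta')$.

**Theorem 1.** *As $n\to\infty$,*
$$\operatorname{diam}(S_n^C)-2\log n\ \xrightarrow{(d)}\ \Xi:=\sup_{i\ne j}\Big(\log\frac{36P_iP_j}{\pi^2}+\sup_{\mathbb D^2}F_{ij}\Big).$$

Since $g_m\le 2\log(\pi/2)$, we have
$$\log\frac{144P_1P_2}{\pi^4}\le\Xi\le\log\frac{36P_1P_2}{\pi^2}.$$
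The right-hand side is what the two largest cusps alone would suggest. It is almost surely not attained, because $|b_\theta(\zeta)|\le\|\zeta\|$, so any shortcut between $1$ and $2$ forces $F_{12}\le-g_m/2$. Cusps of bounded degree therefore affect the limit.

**One-vertex triangulations.** For odd $n$, let $\tilde S_n^C$ be the surface conditioned on the triangulation having a single vertex. Conjecture 1 of [BCP3] predicts that its diameter is $(1+o(1))\log n$. We prove this and find the next two terms.

**Theorem 2.** *As $n\to\infty$ through odd integers,*
$$\operatorname{diam}(\tilde S_n^C)-\log n-\log\log n\ \xrightarrow{(P)}\ \log 4 .$$

The genus of $\tilde S_n^C$ is $(n+1)/2$. Taking $n=2g-1$ lowers the constant $25$ of [MP] to $1$.

**Corollary 3.** *As $g\to\infty$, we have $D_{\min}(g)\le\log g+\log\log g+\log 8+o(1)$.*

We do not decide whether $D_{\min}(g)-\log g$ is bounded.

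**About the proofs.** We compare the two metrics with a barrier and the Ahlfors lemma, following Brooks [Br] and Mangoubi [Man]. We use the peeling explorations of [BCP1, BCP3], and the idea from [BF, BCP2] of growing two neighbourhoods until they meet.

To reach the constant term, we count individual paths, coded by words in left and right turns. Two typical points are at distance more than $R$ with probability about $\exp(-e^R/2n)$. This equals $n^{-2}$ when $e^R=4n\log n$, which explains Theorem 2. The one-vertex conditioning is handled with characters, as in [Gam, CP]. In Theorem 1, the same count shows that the diameter is attained near the centres of two large cusps, where distances can be computed.

## 2. Geometric preliminaries

Put $N=6n$. The vertices $v_1,v_2,\dots$ are ranked by their degrees $D_1\ge D_2\ge\cdots$. We write $ds_O,d_O$ and $ds_C,d_C$ for the metrics and distances on $S_n^O$ and $S_n^C$. With high probability (w.h.p.) the surface is connected and has genus at least $2$ [BM, CP], and we assume this in the present section.

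### 2.1. Charts around the cusps

Let $v$ have degree $d$, and put $k=2\pi/d$. A *chart at $v$* is a universal covering $\mathbb H\to S_n^O$ that sends the Farey tessellation to the triangulation and $\infty$ to $v$. There is one for each corner at $v$. When a choice is needed, we make it uniformly and independently at each vertex.

Write $Y=\operatorname{Im}z$. In the coordinate $\zeta=e^{ikz}$, the chart gives a holomorphic map $\mathbb D\to S_n^C$ with $0\mapsto v$. We call $\arg\zeta$ the *angle*. Denote the Poincaré metric of this disk by $ds_v$ and its distance by $d_v$. By the Schwarz–Pick lemma,
$$ds_C\le ds_v=\frac{k|dz|}{\sinh kY}\le ds_O. \tag{1}$$
The distance formula in the disk gives
$$\sinh\frac{d_v(z,z')}2=\frac{|\sin(k(z-z')/2)|}{\sqrt{\sinh kY\,\sinh kY'}},\qquad d_v(z,v)=\log\coth\frac{\pi Y}d\le\log\Big(1+\frac d{\pi Y}\Big). \tag{2}$$
For fixed $T$ and bounded $\|\zeta\|$, the $d_v$-distance from $\zeta$ to the point with $Y=T$ and angle $\theta$ is
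$$\log\frac d{\pi T}+b_\theta(\zeta)+o(1)\qquad(d\to\infty). \tag{3}$$

For $\xi=p/q\in\mathbb Q\cup\{\infty\}$, put $Y_\xi(z)=Y/|qz-p|^2$. If $\xi'=p'/q'\neq\xi$ and $\Delta=|pq'-p'q|$, then
$$d_{\mathbb H}(z,z')\ge\log\big(\Delta^2\,Y_\xi(z)\,Y_{\xi'}(z')\big). \tag{4}$$
In particular, the horoballs $\{Y>1\}/d\mathbb Z$ are embedded and disjoint.

Every $x\in S_n^O$ is represented, in some chart at some vertex $v$, by a point $z$ of
$$\mathfrak F=\{0\le\operatorname{Re}z\le1,\ |z|\ge1,\ |z-1|\ge1\}.$$
Its *height* is $Y(x)=\operatorname{Im}z\ge\sqrt3/2$, and we set $Y(v)=\infty$. Its *truncated height* is $\bar Y(x)=\min\{Y(x)+1,\deg v\}$. By (1) and (2), moving $x$ vertically to a height $H\in[1,\bar Y(x)]$ takes a $d_C$-distance of at most
$$\log(\bar Y(x)/H)+O(1). \tag{5}$$

### 2.2. A lower bound on the compactified metric

Let $N_v(L)$ be the image of $\{Y>d/L\}$ together with $v$. The surface has *cusp length at least $L$* if the closures of these sets are disjoint embedded disks. For every fixed $L$, this holds w.h.p. [BM, Theorem 2.1]. The next lemma is an explicit form of the comparison theorems in [Br, Man].

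**Lemma 4.** *Suppose the cusp length is at least $L>2\pi$, and let $\kappa=2\pi/L$. Then $ds_C\ge\sqrt{1-\kappa^2}\,ds_v$ in each $N_v(L)$, and $ds_C\ge\sqrt{1-\kappa^2}\,ds_O$ elsewhere.*

*Proof.* We use Ahlfors' principle. Suppose a $C^1$, piecewise smooth conformal metric $e^u ds_C$ on a compact domain has curvature at most $-1$, and $u\le0$ on the boundary. Then $u\le 0$ throughout. Indeed, the Laplacian of $u$ is at least $e^{2u}-1$, and one integrates this inequality against $u_+$.

Take the metric $\sqrt{1-\kappa^2}\,ds_O$ outside the sets $N_v(L)$. Inside $N_v(L)$ take $k|dz|/\sinh(kY+c)$, where $c=\operatorname{artanh}\kappa-\kappa$. The latter is the Poincaré metric of $\{|\zeta|<e^c\}$. The two expressions and their first derivatives agree when $kY=\kappa$, so this metric is at most $ds_C$.

Finally, $\sinh(kY)/\sinh(kY+c)$ increases with $Y$, and is at least $\sqrt{1-\kappa^2}$ when $kY=\kappa$. ∎

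### 2.3. Distances between large cusps

Shortcuts also make sense in a finite triangulation. In the chart at a vertex of degree $d$, take a Farey edge $\{p/q,p'/q'\}$ modulo $d\mathbb Z$, of order $m=dqq'\ge2$. It projects to an edge of the triangulation. Each end of this edge has a label $(i,\theta)$, consisting of its vertex $v_i$ and its angle there. Define $F_{ij}^{n,m_0}$ like $F_{ij}$, using the shortcuts of order at most $m_0$.

An *arc* is a sequence of distinct consecutive corners around a vertex. We will use the following property.

**(A)** Any two arcs of $\lceil n^{2/3}\rceil$ corners, around distinct vertices, contain corners of a common triangle.

**Proposition 5.** *Fix $c,\rho>0$ and $m_0\ge2$. Consider triangulations with $2n$ faces that satisfy (A) and whose cusp length tends to infinity with $n$. Let $i\ne j$ satisfy $D_i,D_j\ge cn$. Let $x,y$ have coordinates $\zeta,\zeta'$ at $v_i,v_j$, with $\|\zeta\|,\|\zeta'\|\le\rho$. Then, uniformly,*
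$$d_C(x,y)=\log\frac{D_iD_j}{\pi^2}+F^{n,m_0}_{ij}(\zeta,\zeta')+O(m_0^{-2})+o(1).$$

*Proof.* We fix a large $T$, and let $T\to\infty$ after $n\to\infty$. Write $\operatorname{sinc}u=(\sin u)/u$.

In the chart at a vertex $s$ of degree $d$, suppose that $Y_\xi(z)=Y_{\xi'}(z')=T$, where $\xi\ne\xi'$ are rational and $|\xi-\xi'|\le d/2$. Then $|z-\xi|$ and $|z'-\xi'|$ are at most $1/T$. Comparing (2) with $\sinh(d_{\mathbb H}/2)=|z-z'|/(2\sqrt{YY'})$ and using (4), we get
$$d_s(z,z')=d_{\mathbb H}(z,z')+2\log\operatorname{sinc}\frac{\pi(\xi-\xi')}d+O(1/T). \tag{6}$$

*Upper bound.* By (A), some edge joins $v_i$ to $v_j$ with angles $\arg\zeta+o(1)$ and $\arg\zeta'+o(1)$. Its midpoint has height $1$ in both charts. So (1) and (3) give the bound corresponding to $-\|\zeta\|-\|\zeta'\|$.

For a shortcut, apply (3) up to the two points of height $T$ on its edge. By (1) and (6), these points are at distance at most $2\log T-g_m+O(1/T)$. This gives the other terms of the minimum.

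*Lower bound.* Apply Lemma 4 with $L=T$. By (4), the horocycle of height $T$ around $v_i$ avoids every $N_s(T)$ when $n$ is large. Hence $ds_C\ge\sqrt{1-\kappa^2}\,ds_O$ on it. Above this horocycle, Ahlfors' principle gives
$$ds_C\ge\frac{k|dz|}{\sinh k(Y+a)},\qquad T+a=\frac{T}{\sqrt{1-\kappa^2}}.$$
The same holds at $v_j$.

Take a path from $x$ to $y$. Let $x'$ be its first point of height $T$ at $v_i$, and $y'$ its last point of height $T$ at $v_j$. Call their angles $\theta,\theta'$. By (3) applied to the metric just displayed, the initial and final parts have total length at least
$$\log\frac{D_iD_j}{\pi^2}-2\log T+b_\theta(\zeta)+b_{\theta'}(\zeta')-O(1/T)-o(1).$$
Since $b_\theta(\zeta)\ge-\|\zeta\|$, it suffices to show that the length $\ell$ of the middle part satisfies one of the following:

- $\ell\ge2\log T-O(1/T+m_0^{-2})$;
- $\ell\ge2\log T-g_m-O(1/T)$, for a shortcut of order $m\le m_0$ joining $(i,\theta+o(1))$ to $(j,\theta'+o(1))$.

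We may assume $\ell\le2\log T$. If the middle part avoids all the $N_s(T)$, the first alternative follows from Lemma 4 and (4).

Otherwise it meets some $N_s(T)$. It then stays inside $N_s(T^4)$, since crossing the collar between these sets costs at least $3\sqrt{1-\kappa^2}\log T$. By (4), $s\notin\{v_i,v_j\}$ for large $n$. Lift $x',y'$ to $z,z'$ in the chart at $s$, translating $z'$ by $d\mathbb Z$ so that (6) applies. Lemma 4, (4) and (6) give
$$\ell\ge d_s(z,z')-O(1/T)\ge2\log T+2\log\Big(\Delta\operatorname{sinc}\frac{\pi(\xi-\xi')}d\Big)-O(1/T).$$
If $\Delta\ge2$, the last logarithm is positive, because the sinc is at least $2/\pi$.

If $\Delta=1$, then $\{\xi,\xi'\}$ is a shortcut and the bound reads $2\log T-g_m-O(1/T)$. For $m>m_0$, this is the first alternative. For $m\le m_0$, note that (6) gives $d_{\mathbb H}(z,z')\le2\log T+O(1)$. Sending $(\xi,\xi')$ to $(\infty,0)$ shows that $x'$ is within $O(T)$ corners of the shortcut, and likewise $y'$. This is the second alternative. ∎

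### 2.4. Words and distances

Identify words in left and right turns with products $M$ of $\mathsf L=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\mathsf R=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$. The *vector* of $M$ is $(q,q')=(1,1)M$. This is a bijection from words to coprime pairs of positive integers. Put $|M|=q+q'$. If $M_1$ and $M_2^{\mathsf T}$ have vectors $(q,q')$ and $(r,r')$, then
$$|M_1M_2|=qr+q'r'. \tag{7}$$

Leave a triangle by its side $e$ and make the turns prescribed by $M$. Let $e\cdot M$ be the side about to be crossed at the end. The triple $(e,M,f)$ is *realised* if $e\cdot M$ is glued to $f$. For $M=M_1M_2$, this means that $e\cdot M_1$ is glued to $f\cdot M_2^{\mathsf T}$.

We say that $e$ is *seen from* $x$ when we have chosen a lift of $e$, with endpoints $\xi,\xi'$, and a lift $z$ of $x$ on the same side as the triangle of $e$. The *size* of $e$ is then
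$$\alpha_e=\max\{Y_\xi(z)^{-1/2},\,Y_{\xi'}(z)^{-1/2}\}.$$
The *weight* of a set of sides is $w(\mathcal A)=\sum_{e\in\mathcal A}\alpha_e^{-2}$.

Let $\nu$ be visual measure from $z$, normalised to have mass $\pi$. A half-plane at distance $u$ from $z$ has measure $\arcsin(1/\cosh u)$. In particular, the half-plane beyond $e$ has measure
$$\nu(e)=\arcsin\sqrt{Y_\xi(z)Y_{\xi'}(z)}\ \ge\ \alpha_e^{-2}. \tag{8}$$

**Lemma 6.** *Let $e,f$ be seen from $x,y$, and let $(e,M,f)$ be realised. The corresponding geodesic from $x$ to $y$ has length $\ell\le2\log(\alpha_e\alpha_f|M|)$. If $x,y$ are the centres of the triangles of $e,f$, then $\ell$ depends only on $M$, increases with each entry of $M$, and satisfies $2\cosh\ell\ge|M|^2/3$.*

*Proof.* Lift $e$ to $(0,\infty)$. The two points lift to $z$ and $Mz'$, with $\operatorname{Re}z\le0\le\operatorname{Re}z'$. Choose $G,G'\in\mathrm{SL}_2(\mathbb R)$ sending $i$ to $z,z'$. In the Frobenius norm,
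$$2\cosh\ell=\|G^{-1}MG'\|^2=\Big\|\sum_{a,b}M_{ab}\,u_au'_b\Big\|^2,$$
where the $u_a$ are the columns of $G^{-1}$ and the $u'_b$ are the rows of $G'$. We have $\max|u_a|=\alpha_e$ and $\max|u_b'|=\alpha_f$, which gives the first claim.

Both $\langle u_1,u_2\rangle$ and $\langle u'_1,u'_2\rangle$ are nonnegative. For centres, all four squared norms equal $2/\sqrt3$. Expanding the square gives the remaining claims. ∎

## 3. Proof of the theorems given combinatorial estimates

Write $\tilde{\mathbb P}$ for the law conditioned on having one vertex. The following four statements are proved in Section 4.

**Proposition 7.** *Property (A) holds w.h.p.*

**Proposition 8.** *Fix $m_0$. The sequence $(D_i/N)_i$ and the collection of shortcuts of order at most $m_0$, recorded by their orders and labels, converge jointly in distribution to the corresponding objects of the introduction.*

**Proposition 9.** *(i) There is a constant $C$ such that, w.h.p., all $x,y\in S_n^C$ satisfy*
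$$d_C(x,y)\le\log\max\{n,\bar Y(x)\bar Y(y)\}+2\log\log n+C.$$
*(ii) Let $t>4$. With high $\tilde{\mathbb P}$-probability, $d_O(x,y)\le\log(tn\log n)$ whenever $Y(x)Y(y)\le n/\log n$.*

**Proposition 10.** *Let $0<t<4$. With high $\tilde{\mathbb P}$-probability, there are two centres of triangles at $d_O$-distance more than $\log(tn\log n)$.*

### 3.1. The limit law

*Proof of Theorem 1.* Fix $\varepsilon>0$. By Propositions 5, 7 and 8, there is $C_\varepsilon$ such that $d_C(v_1,v_2)\ge2\log n-C_\varepsilon$ with probability at least $1-\varepsilon$ for large $n$. We work on this event and on those of Propositions 7 and 9(i).

Let $x,y$ realise the diameter. Since $\bar Y\le N$, Proposition 9(i) gives $\bar Y(x),\bar Y(y)\ge n/\log^3n$. The two points belong to different vertices, as otherwise (2) would give $d_C(x,y)=O(\log\log n)$.

Apply (A) to arcs starting at their corners. By (5), the centre of the common triangle is within $\log\bar Y(x)+O(1)$ of $x$, and within $\log\bar Y(y)+O(1)$ of $y$. It follows that $\bar Y(x),\bar Y(y)\ge c_\varepsilon n$. Therefore, for $\rho$ large in terms of $\varepsilon$, the points $x,y$ have coordinates of norm at most $\rho$ at distinct vertices $v_i,v_j$ with $i,j\le\rho$.

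The variables $n/D_\rho$ are tight by Proposition 8. So Proposition 5 shows that, with probability at least $1-2\varepsilon$,
$$\operatorname{diam}(S_n^C)-2\log n=\max_{\substack{i,j\le\rho\\ i\neq j}}\Big(\log\frac{D_iD_j}{\pi^2n^2}+\max_{\|\zeta\|,\|\zeta'\|\le\rho}F_{ij}^{n,m_0}\Big)+O(m_0^{-2})+o(1).$$
By Proposition 8, the maximum converges in law to the same truncation of $\Xi$. Omitting the shortcuts of order greater than $m_0$ changes $F_{ij}$ by $O(m_0^{-2})$. We conclude by letting $m_0\to\infty$, then $\rho\to\infty$, then $\varepsilon\to0$. ∎

### 3.2. One vertex

*Proof of the lower bound in Theorem 2.* By Lemma 4 with $L=N/2$, we have $ds_C\ge(1-O(n^{-2/3}))\,ds_O$ at all points of height at most $n^{2/3}$.

Take a path between the two centres given by Proposition 10. If it reaches height $n^{2/3}$, its $d_C$-length is at least $\frac43\log n-O(1)$. Otherwise its $d_C$-length is at least $\log(tn\log n)-o(1)$. Let $t\uparrow4$. ∎

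*Proof of the upper bound in Theorem 2.* If $Y(x)Y(y)\le n/\log n$, use Proposition 9(ii) and (1), and let $t\downarrow4$. Otherwise, travel through the vertex. By (2),
$$e^{d_C(x,y)}\le\Big(1+\frac{N}{\pi Y(x)}\Big)\Big(1+\frac{N}{\pi Y(y)}\Big)\le\frac{36}{\pi^2}\,n\log n+O(n).$$
This suffices because $36/\pi^2<4$. ∎

## 4. Proof of the combinatorial estimates

### 4.1. Peeling explorations

In a *partial gluing*, the unglued sides are *free*. They form boundary cycles called *holes*. Between two consecutive free sides lies a *fan*, which is the chain of corners of a vertex not yet closed. To *peel* a free side is to reveal its partner, which is uniform among the other free sides.

A triangle is *visited* if it has a glued side or is a starting point of the exploration. A step is a *collision* if the partner lies in a visited triangle.

A step either merges holes of perimeters $a,b$ into one of perimeter $a+b-2$, or splits a hole of perimeter $a$ into two of total perimeter $a-2$. Perimeter $0$ stands for a closed vertex.

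A hole is *small* if its perimeter is $1$ or $2$. A gluing is *clean* if it has no small hole and no closed vertex. A partner is *local* if it lies within distance $3$ of the peeled side along the same hole, so there are at most six local partners. A non-local step preserves cleanliness and does not increase the number of small holes.

We use the following form of Chernoff's bound. If adapted variables $Z_s\in[0,b]$ satisfy $\sum_s\mathbb E[Z_s\mid\mathcal F_{s-1}]\le a$ almost surely, then
$$\mathbb P\Big(\sum_s Z_s\ge\eta\Big)\le(ea/\eta)^{\eta/b}. \tag{9}$$

**Lemma 11.** *Let $n$ be odd. Uniformly over partial gluings $\omega_0$ with at most $n/\sqrt{\log n}$ edges,*
$$\mathbb P(\text{one vertex}\mid\omega_0)\le(2+o(1))/N,$$
*with asymptotic equality if $\omega_0$ is clean. Consequently, $\tilde{\mathbb P}(E)\le(1+o(1))\mathbb P(E)$ for every event $E$ determined by an exploration of at most $n/\sqrt{\log n}$ steps.*

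*Proof.* First let $\omega_0$ be clean, with $m\sim N$ free sides. Let $\tau$ be the permutation whose cycles are the holes, and $\sigma$ the uniform pairing of the free sides. The final vertices correspond to the cycles of $\tau\sigma$.

Only the hook characters $\chi_j$ are nonzero on an $m$-cycle, so Frobenius' formula gives
$$\mathbb P(\tau\sigma\text{ is an $m$-cycle})=\frac1m\sum_{j=0}^{m-1}(-1)^j\chi_j(\tau)\chi_j(\sigma)\binom{m-1}j^{-1}.$$
By Euler's formula the number of vertices is odd, so the two extreme terms both equal $1$.

Larsen and Shalev [LS] (see also [CP, Section 2]) proved that $|\chi(\pi)|\le\chi(1)^{1/a+o(1)}$, uniformly over irreducible characters $\chi$ and permutations $\pi$ with no cycle shorter than a fixed $a$. Take $a=3$ for $\tau$ and $a=2$ for $\sigma$. The remaining terms then sum to at most $\sum_{j=1}^{m-2}\binom{m-1}j^{-1/7}=o(1)$ in absolute value.

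For a general $\omega_0$, peel sides of small holes until none is left. Let $\Phi=\sum_{\text{holes}}(3-\text{perimeter})_+$, which is initially at most $12n/\sqrt{\log n}$. It decreases by $1$ at a non-collision and increases by at most $4$ at a collision. During the first $100n/\sqrt{\log n}$ steps, each collision has conditional probability $o(1)$.

By Azuma's inequality, $\Phi$ reaches $0$ in that time except with probability $o(1/N)$. At that point the gluing either is clean, or has a closed vertex, which rules out the one-vertex event. The last assertion follows because the empty gluing is clean. ∎

**Lemma 12.** *Reveal $\ell$ consecutive corners around a vertex, with $2\le\ell=o(n)$, and let $c$ be the number of collisions. Then $\mathbb P(c\ge j)\le(C\ell^2/jn)^j$. If the corners are distinct, all but $6c+2$ of them have a free opposite side, and the visited triangles have at most two other free sides.*

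*Proof.* The tail bound follows from (9). The revealed dual graph is connected, so $\sum(\deg-2)=2c-2$. Only the two end triangles can have degree $1$, so at most $2c$ triangles have degree $3$.

A corner whose opposite side is glued is an end corner or lies in a triangle of degree $3$. A free side that is not opposite to a revealed corner is one of the two extreme sides. ∎

### 4.2. Proof of Proposition 7

This is a variant of the estimate on large vertices in [BCP3]. Fix the starting corners of the two arcs, and put $\ell=\lceil n^{2/3}\rceil$. Reveal the first arc. By Lemma 12, it has at least $\ell/2$ free sides, except with superpolynomially small probability.

Now follow the second arc. If it avoids the triangles of the first, it reveals at least $(\ell-1)/2$ new edges. Each of these steps has conditional probability at least $\ell/2N$ of entering such a triangle. Avoidance therefore has probability at most $\exp(-cn^{1/3})$. Sum over the $N^2$ choices of corners. ∎

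### 4.3. Proof of Proposition 8

Fix a partial gluing with boundedly many edges, and mark $m$ corners lying in distinct fans. Turning around the final vertices defines a first-return permutation of the marks. We first show that *this permutation is asymptotically uniform.*

Choose a marked fan and repeatedly peel its terminal side $h$. A *hit* occurs when the partner $h'$ is the initial side of a marked fan. This determines one value of the permutation, and we then continue with any remaining marked fan.

Call a step *exceptional* if the fan starting at $h$ is marked. At a non-exceptional step, each marked fan is hit with the same probability $1/(N_s-1)$, where $N_s$ is the number of free sides. No other link between marks can be created at such a step.

Run the process while $N_s\ge\sqrt N$. The expected number of local steps is $O(\log n)$, so w.h.p. there are never more than $\log^2n$ small holes. Stop if there are.

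Call $h'$ *special* if it lies in a small hole, or within distance $2$ of a marked fan along its hole. There are $O(\log^2n)$ special sides. If $h'$ is not special, the step links no marks and the next step is not exceptional. Therefore
$$\mathbb E\sum_{s\text{ exceptional}}\frac{\log^2n}{N_s}=O\Big(\frac{\log^2 n}N+\sum_s\frac{\log^4n}{N_s^2}\Big)=o(1).$$
So w.h.p. no exceptional step links marks. Since $\sum_s1/N_s\to\infty$, all $m$ hits occur before we stop, w.h.p. Each is uniform among the marks that have no predecessor yet. This proves the claim.

Now add $m'$ independent uniform corners to the marks. W.h.p. they lie in distinct unvisited triangles, so the claim applies to all $m+m'$ marks.

By the Glivenko–Cantelli theorem, the added marks estimate the lengths of all arcs, divided by $N$, with an error that tends to $0$ in probability as $m'\to\infty$, uniformly in $n$. Thus the first-return permutation determines the normalised degrees and the relative positions of the original marks, up to this error. These quantities therefore have the same limit as for a uniform permutation of $N$ points. That is, the degrees converge to $(P_i)$, and the marks receive conditionally independent labels with the law given in the introduction.

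Finally, let $d\le m_0$. Consider the finite pattern in $\mathbb H/d\mathbb Z$ formed by the triangles at $\infty$ and those above the shortcuts of order at most $m_0$. Its dual graph has one cycle. A non-embedded copy contains two cycles, so the expected number of such copies is $O(1/n)$.

The expected number of ordered disjoint embedded copies of the patterns of degrees $d_1,\dots,d_j$ tends to $\prod_a1/d_a$. Indeed, each pattern has as many triangles as glued edges, and it has $d_a$ rotations. Given such copies, the rest of the gluing is uniform, and their finite vertices are distinct fans of bounded size.

Mark one corner in each of these fans and apply the preceding paragraphs. All factorial moment measures of the labelled patterns then converge, jointly with the degrees, to those of the conditionally Poisson process in the introduction. The method of moments concludes the proof. ∎

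### 4.4. Connecting two families of sides

The next lemma is used for both Propositions 9 and 10. We call a pair $(e,M)$ a *node*. The *Farey tree of order $Q$* behind $e$ is revealed by peeling the sides $e\cdot M$ with $|M|\le Q$. Its *leaves* are the nodes whose vectors satisfy $q,q'\le Q<q+q'$.

Put $X^2=tn\log n$, with $1\le t\le20$. Let $\omega_0$ have at most $n/\log^{2/3}n$ edges. Let $\mathcal A,\mathcal B$ be disjoint sets of sides of visited triangles, with assigned sizes such that $w(\mathcal A),w(\mathcal B)\le6$. Suppose that the visited triangles have at most $n^{1-\delta}$ free sides outside $\mathcal A$. Let $\mathcal W$ be a set of triples $(e,M,f)$ with
$$e\in\mathcal A,\qquad f\in\mathcal B,\qquad \alpha_e\alpha_f|M|\le X.$$
We consider two settings.

**(a)** Here $\delta=1/3$, the sides of $\mathcal A\cup\mathcal B$ are free, and $\mathcal W$ contains all such triples. The sizes lie in $[\alpha,C\alpha]$ on $\mathcal A$ and in $[\beta,C\beta]$ on $\mathcal B$, where $\alpha\ge\beta\ge\alpha_0$ and $\alpha\beta\le CX/\log n$.

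**(b)** Here $\delta\in(0,1/3]$ is fixed, and all sizes equal $\alpha=\beta=1$. The Farey trees of order $Q_0=\lceil\log^4n\rceil$ behind $\mathcal A\cup\mathcal B$ are already revealed. They are embedded and disjoint, with free leaves.

**Lemma 13.** *For every $\varepsilon>0$ there is $\alpha_0$ such that the following holds for every fixed $C$ and large $n$. An exploration of at most $n^{2/3}$ steps finds a realised triple of $\mathcal W$, except with conditional probability at most*
$$n^{\varepsilon}e^{-|\mathcal W|/N}+n^{-6}\quad\text{in setting (a)},\qquad (1+o(1))\,e^{-|\mathcal W|/N}+n^{-6}\quad\text{in setting (b)}.$$

*Proof.* Give a node $(e,M)$ with vector $(q,q')$ the weight $1/(\alpha_e^2qq')$. This equals the sum of the weights of its two children.

The inequality $qr+q'r'\le Z$ has at most $Z^2/(2qq')$ solutions in positive integers $r,r'$. Hence, by (7), a node $u$ behind either $\mathcal A$ or $\mathcal B$ satisfies
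$$\#\{\text{triples of $\mathcal W$ passing through }u\}\le3X^2w(u). \tag{10}$$

*The exploration.* If $\alpha\le\sqrt X$, put $Q=\lfloor\sqrt X/\alpha\rfloor$ and $K=\log^2n$. Otherwise put $Q=K=1$. Let $Q'=KX/(\alpha\beta Q)$.

First reveal the Farey trees of order $Q$ behind $\mathcal A$, then those of order $Q'$ behind $\mathcal B$. A node is *pending* if it has been reached and its side is free. At a collision, *kill* the peeled node, and also its partner if that is pending. Nothing behind a killed node is explored.

Stop with success when a node behind $\mathcal B$ is glued to a pending leaf behind $\mathcal A$ and completes a triple of $\mathcal W$. Since $|\mathcal A|=O(\alpha^2)$ and $|\mathcal B|=O(\beta^2)$, there are $O(K^2X)$ steps.

*Counting the chances of success.* A triple is *tested* at a step if one choice of partner would give success through that triple. Triples tested at the same step correspond to distinct partners. Therefore
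$$\mathbb P(\text{no success, and at least $J$ triples are tested})\le e^{-J/N}. \tag{11}$$

Suppose there is no success. Consider a triple with $M=M_1M_2$, where $(e,M_1)$ is a leaf with $\min(q,q')\ge Q/K$. By (7), $|M_2|\le Q'$. So every untested triple falls into one of four classes.

1. Its word has $|M|\le Q$. There are $O(X\beta^2)$ such triples.
2. Its leaf has $\min(q,q')<Q/K$. For each such $q$, the sum of $1/(qq')$ over $Q-q<q'\le Q$ is at most $2/Q$. These leaves thus have total weight $O(1/K)$, and there are none if $Q=1$. By (10), the class has $O(X^2/\log^2n)$ elements.
3. In setting (b), it has $|M_2|\le Q_0$. There are $O(XQ_0^2)$ such triples.
4. It passes through a killed node. By (10), there are at most $3X^2S$ such triples, where $S$ is the total killed weight.

Put $\eta=\varepsilon/30$ in (a) and $\eta=\log^{-2}n$ in (b). If $S\le2\eta$, the number of untested triples divided by $N$ is at most $\varepsilon\log n$ in (a), and is $o(1)$ in (b). By (11), it remains to show that $\mathbb P(S>2\eta)\le n^{-6}$.

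*The killed weight.* When $\alpha>\sqrt X$, let $S_2$ be the weight of the peeled nodes that are killed by an unsuccessful gluing to $\mathcal A$. Otherwise let $S_2=0$. Put $S_1=S-S_2$.

Pending nodes have total weight at most $12$. So peeling $u$ contributes $O(n^{-\delta}w(u)+1/n)$ to the conditional expectation of $S_1$. The peeled nodes have total weight $O(\log^2n)$, so these expectations sum to at most $n^{-\delta/2}$.

The increments of $S_1$ are at most $2\alpha_0^{-2}$ in (a) and $2/Q_0$ in (b). By (9), $\mathbb P(S_1\ge\eta)\le n^{-7}$, provided $\alpha_0$ is large in terms of $\varepsilon$ alone.

For $S_2$, we are in setting (a) and $Q'=X/(\alpha\beta)\ge(\log n)/C$. A node contributing to $S_2$ has $r+r'>Q'/C^2$, since otherwise the gluing would be a success. As $rr'\ge(r+r')/2$, its weight is $O(1/\log n)$. The conditional expectations sum to
$$O\Big(\frac{\alpha^2}n\log^2Q'\Big)=O\Big(\frac{\log n\,\log^2Q'}{Q'^2}\Big)=o(1).$$
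So (9) gives $\mathbb P(S_2\ge\eta)\le n^{-7}$ for large $n$. ∎

### 4.5. Proof of Proposition 9

Fix $t\in(4,20]$, and then a small $\varepsilon>0$. Let $\alpha_0$ be given by Lemma 13, and put $Y_0=\max\{\alpha_0^2,20/\varepsilon\}$.

Choose an $\varepsilon$-net of $\mathfrak F\cap\{Y\le n\}$ with $O(\log n)$ points, including the centre of the triangle. A *probe* is a corner together with a point $z$ of this net, and it represents a point of $S_n^O$. It is *high* if $Y\ge Y_0$ and *low* otherwise. We only consider pairs of probes with $YY'\le2n/\log n$.

For each probe we build a family of free sides seen from it. The half-planes beyond these sides will be disjoint, so the family has weight at most $\pi$ by (8).

**High probes.** Reveal $\lceil Y/\varepsilon\rceil$ corners on each side of the corner of the probe. Call the probe *ordinary* if all these corners are distinct, which is always the case under $\tilde{\mathbb P}$. Take their free opposite sides.

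The side opposite the $j$-th corner has squared size between $Y$ and $(Y^2+(|j|+1)^2)/Y$. By Lemma 12, the probability of at least $\varepsilon Y$ collisions is at most $(C_\varepsilon Y/n)^{\varepsilon Y}\le n^{-6}$. Outside this event, the family has weight at least
$$\sum_{|j|\le Y/\varepsilon}\frac{Y}{Y^2+(|j|+1)^2}-\frac{6\varepsilon Y+2}Y=\pi-O(\varepsilon).$$

**Low probes.** We start with an observation. *Given $z$ and an open set $J\subset\partial\mathbb H$, there is a finite family of arbitrarily small Farey intervals in $J$, with disjoint interiors, whose edges have total weight at least $\nu(J)-\varepsilon$.*

Indeed, almost every real number has unbounded partial quotients. It therefore lies in arbitrarily small Farey intervals whose denominators have ratio arbitrarily close to $1$: use the denominators $q_{j+1}$ and $q_j+q_{j+1}$ after a large partial quotient. For such intervals, (8) gives $\alpha_e^{-2}\ge(1-\varepsilon/2\pi)\nu(e)$. The maximal ones below a prescribed length cover almost all of $J$, and we keep finitely many of them.

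Choose $r$ so that, for every low $z$, every Farey edge not crossed by the dual ball of radius $r$ has $\nu(e)\le\varepsilon$. Reveal this ball around the probe.

All the explorations of low probes below stay within some fixed radius $r'\ge3r+2$. A given ball of radius $r'$ contains two cycles with probability $O(n^{-2})$, under $\mathbb P$ and, by Lemma 11, under $\tilde{\mathbb P}$. So w.h.p. no such ball does, and we discard outcomes in which a low probe has two collisions.

*If the revealed ball is a tree*, call the probe *ordinary*. Apply the observation with $J=\partial\mathbb H$, choosing edges beyond the ball, and reveal the paths to them. If a collision occurs, drop the edges behind the two sides involved. The remaining sides are free and distinct, with weight at least $\pi-3\varepsilon$.

*If the ball contains one cycle*, call the probe *cyclic*. This has probability $O(1/n)$, and we need this case only under $\tilde{\mathbb P}$. There is then no cusp of bounded degree, so the cycle corresponds to a hyperbolic element $\gamma\in\mathrm{PSL}_2(\mathbb Z)$. Since $|\operatorname{tr}\gamma|\ge3$, we have $\cosh(d_{\mathbb H}(z,\gamma z)/2)\ge3/2$.

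For every $z'$, the function $j\mapsto\cosh d_{\mathbb H}(z',\gamma^jz)$ is convex. So the Dirichlet domain $\Omega$ of $\langle\gamma\rangle$ at $z$ is bounded by just two bisectors. Its ideal boundary has measure at least
$$\pi-2\arcsin(2/3)>0.535\,\pi.$$
Apply the observation to the interior of this boundary. The chosen half-planes lie in $\Omega$. All their $\langle\gamma\rangle$-translates are therefore disjoint, and no translate is closer to $z$ than the original.

If the intervals are small enough, neither the ball nor the paths to the chosen edges enter any translate. Reveal these paths. With no second collision, the revealed region coincides with the corresponding region of $\mathbb H/\langle\gamma\rangle$. We obtain distinct free sides of weight at least $0.53\pi$.

Only finitely many $z$ and $\gamma$ occur. We may thus take all sizes for low probes between $\alpha_0$ and a constant.

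**Joining two probes.** Reveal the regions of the two probes in turn. If they meet, the probes are at distance at most $\log(YY')+O(1)\le\log n$. Otherwise their families $\mathcal A,\mathcal B$, suitably ordered, are in setting (a).

The number of coprime positive pairs with sum at most $Z$ is asymptotic to $3Z^2/\pi^2$. Hence
$$\frac{|\mathcal W|}N=(1+o(1))\,\frac t2\cdot\frac{w(\mathcal A)}\pi\cdot\frac{w(\mathcal B)}\pi\,\log n .$$
By Lemma 6, a realised triple gives $d_O\le\log(tn\log n)$.

By Lemma 13, the probability that $j\in\{0,1,2\}$ of the probes are cyclic, the others are ordinary, and the exploration fails is at most
$$n^{-j-(t/2)(0.53)^j+O(\varepsilon)}+O(n^{-6}).$$
Since $t>4$, this is $O(n^{-2-c})$ for some $c>0$ when $\varepsilon$ is small. By Lemma 11, the same bound holds under $\tilde{\mathbb P}$. There are $O(n^2\log^2n)$ pairs, so w.h.p. all the pairs in question are within distance $\log(tn\log n)$.

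**Conclusion.** Under $\tilde{\mathbb P}$, every probe is ordinary or cyclic. Replacing arbitrary points by probes costs $2\varepsilon$, which is absorbed by starting from a slightly smaller $t$. This proves (ii).

For (i), take $t=5$ and use only ordinary probes. We claim that for $1\le H\le\bar Y(x)$, there is an ordinary probe of height at most $H$ within $d_C$-distance $\log(\bar Y(x)/H)+O(1)$ of $x$.

If $H$ exceeds a suitable constant, descend to height about $\varepsilon H/10$ and use (5). Otherwise go to the centre of the triangle of $x$. If its $r$-ball contains a cycle, move on to a triangle at dual distance $2r+1$. Such a triangle exists and its $r$-ball is a tree, since the $r'$-ball contains only one cycle. This proves the claim.

Apply the claim to $x$ and $y$ with $HH'=\min\{\bar Y(x)\bar Y(y),\,n/\log n\}$. This gives (i). ∎

### 4.6. Proof of Proposition 10

Fix a small $\delta>0$, and put $e^R=(4-6\delta)n\log n$. Call a word *short* if the distance between centres that it defines in Lemma 6 is at most $R$. Short words satisfy $|M|\le X$, where $X^2=13n\log n$.

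For distinct triangles $x,y$, let $\mathcal W_{xy}$ consist of the triples $(e,M,f)$ with $e$ a side of $x$, $f$ a side of $y$, and $M$ short. Let $E_{xy}$ be the event that none of them is realised. This is the event that the two centres are at distance more than $R$.

By the hyperbolic lattice point theorem [Iw, Chapter 12], a ball of radius $R$ about a fixed point of $\mathbb H$ contains $(1+o(1))e^R$ centres of Farey triangles. Therefore
$$\mu:=\frac{|\mathcal W_{xy}|}N=(1+o(1))\frac{3e^R}N=(2-3\delta+o(1))\log n .$$
We apply the second moment method to the events $E_{xy}$.

**The roots.** Fix $\lceil n^{1-\delta}\rceil$ root triangles, and reveal the Farey trees of order $Q_0$ behind their sides. Call the result $\omega_0$. A root is *good* if its trees, together with the root, are embedded and disjoint from those of all the other roots.

The probability of a local step is at most $n^{-\delta+o(1)}$, and so is the probability that a given root is not good. By Lemma 11, with high $\tilde{\mathbb P}$-probability, $\omega_0$ is clean and there are disjoint sets $U,V$ of good roots, each of size at least $n^{1-\delta}/3$. We condition on such an $\omega_0$.

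**First moment.** We claim that for $x\in U$ and $y\in V$,
$$\tilde{\mathbb P}(E_{xy}\mid\omega_0)\ge(1-o(1))\,e^{-\mu}. \tag{12}$$

Reveal the Farey trees of order $Q=\lfloor n^{1/3}\rfloor$ behind $x$. Behind $y$, peel all nodes whose vectors satisfy $\min(r,r')\le2X/Q$ and $\max(r,r')\le X$. Nothing is killed this time, and edges already revealed are simply followed. This takes $O(n^{2/3}\log n)$ steps. By (7), it decides every triple of $\mathcal W_{xy}$.

At each step, call a partner *forbidden* if it is local, or if it would complete a triple of $\mathcal W_{xy}$ using revealed edges. We bound the number of forbidden partners along any run in which none is chosen. Along such a run, the gluing stays clean.

Suppose that gluing $h$ to $h'$ would complete a triple, and choose a completed triple of $\mathcal W_{xy}$ with the fewest letters. *Its path crosses the new edge exactly once.*

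To see this, note that every word is entrywise at least the identity matrix. By Lemma 6, deleting letters therefore preserves shortness. So the minimal path does not return to $x$, does not visit $y$ before its end, and does not cross an edge twice in the same direction.

Suppose that it crosses the new edge in both directions. Extend the retraced portion outwards as far as possible. We reach a triangle that the path enters by a side $a$, leaves by $b$, re-enters by $b$, and leaves by the third side $c$. Up to symmetry, this part of the word is $\mathsf L M'\mathsf L$, and the direct turn from $a$ to $c$ is $\mathsf R$.

If $M'$ contains $\mathsf R$, the direct turn gives a completed short word with fewer letters, a contradiction. Otherwise the path always turns the same way between its two crossings of the new edge. Then $h$ or $h'$ bounds a hole of perimeter $1$, which contradicts cleanliness. So the new edge is crossed once.

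It follows that, in the current gluing, reading this word from its two ends stops at $h$ and $h'$. The triple thus determines $h'$. Once $h$ is glued to another side, the triple can never be realised. Each triple therefore accounts for at most one forbidden partner during the entire run.

Let $p_s$ be the probability of a forbidden choice at step $s$. Along every allowed run,
$$\sum_sp_s\le\frac{|\mathcal W_{xy}|+O(n^{2/3}\log n)}{N-n^{1-\delta/2}}=\mu+o(1).$$
Forbidden partners lie in visited triangles, so $\max_s p_s\le n^{-\delta/2}$. Hence $\prod_s(1-p_s)\ge(1-o(1))e^{-\mu}$ along every allowed run. The probability of making no forbidden choice is an average of these products, so it satisfies the same bound.

In that case $E_{xy}$ holds and the revealed gluing is clean. Applying Lemma 11 to this gluing and to $\omega_0$ proves (12).

**Second moment.** Let $(x,y)\ne(x',y')$ belong to $U\times V$. Use setting (b) of Lemma 13, with $\delta/2$ in place of $\delta$. Take for $\mathcal A$ the sides of $x$ and $x'$, for $\mathcal B$ the sides of $y$ and $y'$, and let $\mathcal W=\mathcal W_{xy}\sqcup\mathcal W_{x'y'}$. Together with Lemma 11, this gives
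$$\tilde{\mathbb P}(E_{xy}\cap E_{x'y'}\mid\omega_0)\le(1+o(1))\,e^{-2\mu}+O(n^{-6})=(1+o(1))\,e^{-2\mu}. \tag{13}$$

Finally, $|U||V|e^{-\mu}\ge n^{\delta-o(1)}\to\infty$. By (12), (13) and Chebyshev's inequality, some $E_{xy}$ occurs with high $\tilde{\mathbb P}$-probability. Since $\delta$ is arbitrarily small, the proposition follows. ∎

## References

- [BF] B. Bollobás and W. Fernandez de la Vega, *The diameter of random regular graphs*, Combinatorica 2 (1982).
- [Br] R. Brooks, *Platonic surfaces*, Comment. Math. Helv. 74 (1999).
- [BM] R. Brooks and E. Makover, *Random construction of Riemann surfaces*, J. Differential Geom. 68 (2004).
- [BCP1] T. Budzinski, N. Curien and B. Petri, *Universality for random surfaces in unconstrained genus*, Electron. J. Combin. 26 (2019).
- [BCP2] T. Budzinski, N. Curien and B. Petri, *On the minimal diameter of closed hyperbolic surfaces*, Duke Math. J. 170 (2021).
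- [BCP3] T. Budzinski, N. Curien and B. Petri, *The diameter of random Belyĭ surfaces*, arXiv:1910.11809.
- [CL] Y. Cai and Q. Luo, *On the minimal diameter of finite covers*, arXiv:2608.12887.
- [CP] S. Chmutov and B. Pittel, *On a surface formed by randomly gluing together polygonal discs*, arXiv:1503.01816.
- [Gam] A. Gamburd, *Poisson–Dirichlet distribution for random Belyi surfaces*, Ann. Probab. 34 (2006).
- [Iw] H. Iwaniec, *Spectral methods of automorphic forms*, 2nd ed., American Mathematical Society, 2002.
- [LS] M. Larsen and A. Shalev, *Characters of symmetric groups: sharp bounds and applications*, Invent. Math. 174 (2008).
- [Man] D. Mangoubi, *Conformal extension of metrics of negative curvature*, arXiv:math/0202249.
- [Mat] J. Mathien, *Diameter of a new model of random hyperbolic surfaces*, arXiv:2403.01925.
- [MP] J. Mathien and B. Petri, *A sharper bound on the minimal possible diameter of a closed hyperbolic surface*, arXiv:2605.02686.
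- [SW] Y. Shen and Y. Wu, *Nearly optimal spectral gaps for random Belyi surfaces*, arXiv:2511.02517.
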